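\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tCc}{\widetilde{\mathcal{C}}}
\newcommand{\ta}{\theta_\alpha}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\WF}{\mathrm{WF}}

\title{A Short Proof of the Artefact Theorem\\
for the Toric Section Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Webber and Quinto proved that the toric section transform of planar Compton
tomography has a two-to-one canonical relation, and they located the
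resulting backprojection artefacts. We give a shorter proof. The toric
sections with a given axis are the level sets of one function, and this
function and its derivative in the rotation angle form global coordinates on
each side of the axis. That fact gives the Bolker condition for each arc, the
two-to-one property, and the structure of the normal operator. We compute no
Jacobian determinant and use no composition theorem for Fourier integral
operators. We also include a short proof of injectivity.
\end{abstract}

\section{Introduction}
We consider a Compton scanner with sources on the circle of radius $3$ and
detectors on the concentric unit circle, which surrounds the object. A source
at $3\theta$, $|\theta|=1$, is paired with the detector at $-\theta$. The
energy lost by a singly scattered photon fixes its scattering angle, and so
confines the scattering site to two circular arcs $C_1$ and $C_2$ which join
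the source to the detector. Their union is a \emph{toric section}. The data
are modelled by the integrals $\Tc f=\Tc_1f+\Tc_2f$ of the electron density
$f$ over these two arcs.

This model is due to Webber and Quinto \cite{WQ}. Their main theorem
\cite[Theorem 3.4]{WQ} says that the canonical relation of $\Tc$ is
two-to-one, that the normal operator has two components off the diagonal, and
that these create artefacts at explicit points. Their proof first establishes
the Bolker condition for each $\Tc_j$, by evaluating a $4\times4$ Jacobian
and giving a separate injectivity argument. It then applies H\"ormander's
composition theorem, and finally compares the two canonical relations.

In \cite{WQM} the same method is applied to a translational scanner. In
\cite{WQ26} the Bolker condition is studied for spheres whose radius is a
function of the centre. That setting contains each $\Tc_j$, whereas the
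artefacts considered here come from the interaction of the two. Zhang
\cite{Zhang} analyses the analogous interaction for broken rays, where the
artefacts lie at conjugate points. We know of no proof of
\cite[Theorem 3.4]{WQ} other than the original one.

Our proof treats both arcs at once. We write the toric section as a level set
$S(x,\alpha)=s$, where $\alpha$ is the polar angle of $\theta$, and observe
that
\[
\partial_\alpha S=S\cot\psi\pm1 .
\]
Here $\psi$ is the angle from $\theta$ to $x$, and the sign records the arc.
Along each arc $\cot\psi$ takes every real value once. Hence
$\partial_\alpha S$ takes every real value exactly twice on the toric
section, and this is the two-to-one property. The same identity shows that
the obvious phase function for the normal operator is nondegenerate.

The function $S$ itself is not new. It appears in \cite[section 4]{WQ}, where
it is used to plot the artefacts, and Rigaud and Hahn \cite{RH} describe tori
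as level sets in three dimensions. Writing a normal operator with a
difference of level functions as its phase goes back at least to Beylkin
\cite{Beylkin}. What we add is the use of $(S,\partial_\alpha S)$ as
coordinates, which replaces all three stages of the original proof.

In section \ref{sec:defs} we fix the microlocal terminology. In section
\ref{sec:toric} we define the transform, and in section \ref{sec:micro} we
prove the main theorem. Remarks \ref{rem:compare} and \ref{rem:tips} compare
our statement with that of \cite{WQ}; they record one sign correction and one
necessary convention at the ends of the arcs. In section \ref{sec:inj} we
recover the injectivity theorem of \cite{WQ} by combining ideas of Truong
\cite{Truong} and of Moon and Haltmeier \cite{MH}.

\section{Microlocal definitions}\label{sec:defs}
All operators below act between two dimensional manifolds.

\begin{definition}[{see \cite[section 25.2]{H4}}]\label{def:FIO}
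An operator $A$ is a \emph{Fourier integral operator} (FIO) of order
$m+N/2-1$ if its kernel is, up to a smooth function, a finite sum of
integrals
\[
\int_{\rr^N}e^{i\Phi(x,w,\zeta)}a(x,w,\zeta)\,\dd\zeta .
\]
Here $a$ is a symbol of order $m$, and the phase $\Phi$ is real, smooth near
the support of $a$, homogeneous of degree one in $\zeta$, and
\emph{nondegenerate}. This means that on the critical set
$\{\dd_\zeta\Phi=0\}$ the differentials $\dd(\partial\Phi/\partial\zeta_k)$
are linearly independent; we also require $\dd_x\Phi\ne0$ and
$\dd_w\Phi\neq0$ there. The \emph{canonical relation} of $A$ is
\[
\Cc=\{(x,\dd_x\Phi;\,w,-\dd_w\Phi):\dd_\zeta\Phi=0\}.
\]
We write $\pi_L$ for its projection to the first factor and $\Cc^t$ for its
transpose. The \emph{Bolker condition} is that $\pi_L$ be an injective
immersion.
\end{definition}

\begin{remark}\label{rem:polar}
We may use phase variables $(\tau,\alpha)\in\rr\times S^1$, with $\Phi$
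linear in $\tau$. On each half $\pm\tau>0$, the substitution
$\zeta=|\tau|(\cos\alpha,\sin\alpha)$ gives the form above, with $N=2$ and
$\dd\tau\,\dd\alpha=\dd\zeta/|\zeta|$. It does not affect nondegeneracy or
the canonical relation. An amplitude independent of $\tau$ thus gives an
operator of order $-1$.
\end{remark}

The only general results we need are the following
\cite[Theorems 8.1.9 and 8.2.13]{H1}, \cite[section 25.3]{H4}.

\begin{proposition}\label{prop:WF}
Let $A$ be an FIO with canonical relation $\Cc$, and let $f$ be a compactly
supported distribution. Then $\WF(Af)\subset\Cc\circ\WF(f)$. If $\Cc$ is the
graph of a smooth map $\chi$, the principal symbol of $A$ is nonzero at
$(\chi(q),q)$, and $\WF(f)$ is the ray through $q$, then
$\chi(q)\in\WF(Af)$.
\end{proposition}

\section{The toric section transform}\label{sec:toric}
Let $B$ and $B_3$ be the open discs of radii $1$ and $3$ about the origin.
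Write $\theta=\theta(\alpha)=(\cos\alpha,\sin\alpha)$ and
$\ta=(-\sin\alpha,\cos\alpha)$. The data space is
$Y=\{(r,\alpha):r>2,\ \alpha\in S^1\}$, with measure $\dd r\,\dd\alpha$. We
put
\[
s=\sqrt{r^2-4},\qquad \gamma=\arctan s\in(0,\pi/2),
\]
and use $(s,\alpha)$ as coordinates on $Y$. For $j=1,2$ define
\begin{equation}\label{eq:arcs}
\begin{gathered}
c_j=\theta-(-1)^js\,\ta=\sqrt{1+s^2}\;\theta\big(\alpha-(-1)^j\gamma\big),\\
H_j=\{x\in\rr^2:(-1)^j\,x\cdot\ta>0\},\qquad
C_j=\{x\in H_j:|x-c_j|=r\}.
\end{gathered}
\end{equation}
The open arcs $C_1$ and $C_2$ lie in $B_3$, on opposite sides of the
\emph{axis} $\rr\theta$. Their common endpoints $-\theta$ and $3\theta$ are
the \emph{tips}. Expanding the square in two ways gives
\begin{align}
|x-c_j|^2-r^2&=|x|^2-2x\cdot c_j-3\label{eq:power}\\
&=|x-\theta|^2-4+2(-1)^js\,x\cdot\ta .\label{eq:side}
\end{align}
If $x\in B$ then $|x-\theta|<2$. So by \eqref{eq:side}, a point of $B$ on the
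circle $|x-c_j|=r$ lies on the arc $C_j$.

Let $\Tc_jf(s,\alpha)$ be the integral of $f$ over $C_j$ with respect to arc
length, and let $\Tc=\Tc_1+\Tc_2$. As in \cite{WQ}, we fix a cutoff
$\varphi=\varphi(s)\in C_c^\infty((0,\infty))$, extended by zero to $\rr$,
and backproject with
\[
\Tc_j^*g=\Tc_j^t(\varphi g),\qquad \Tc^*=\Tc_1^*+\Tc_2^*,
\]
where $\Tc_j^t$ is the formal adjoint. The density is supported in $B$, but
the backprojection lives on $B_3$. We study it on
$X=\{x\in B_3:|x|\ne1\}$, the set of points of $B_3$ which are never tips
(see Remark \ref{rem:tips}).

\subsection{Microlocal properties of $\Tc$ and $\Tc^*\Tc$}\label{sec:micro}
For $x$ off the axis, write $x=\rho\,\theta(\alpha+\psi)$ with $\rho>0$, so
that $\cot\psi=(x\cdot\theta)/(x\cdot\ta)$. Define
\begin{equation}\label{eq:S}
S(x,\alpha)=\frac{4-|x-\theta|^2}{2\,|x\cdot\ta|}
=\frac{1}{|\sin\psi|}\left(\frac{3-\rho^2}{2\rho}+\cos\psi\right),
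\end{equation}
and let $S_\alpha=\partial_\alpha S$, taken at fixed $x$.

\begin{lemma}\label{lem:S}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $C_j=\{x\in H_j:S=s\}$, and $\dd_xS=(c_j-x)/|x\cdot\ta|$ on $C_j$.
\item[(b)] $S_\alpha=S\cot\psi+(-1)^j$ on $H_j$.
\item[(c)] For fixed $\alpha$, the map $x\mapsto(S,S_\alpha)$ is a
diffeomorphism from $H_j\cap\{S>0\}$ onto $(0,\infty)\times\rr$.
\item[(d)] $|S|\to\infty$ as $(x,\alpha)$ approaches any point
$(x_0,\alpha_0)$ at which $x_0$ is on the axis and is not a tip.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H_j$, \eqref{eq:side} reads $|x-c_j|^2-r^2=2|x\cdot\ta|(s-S)$. This
identity and its $x$-derivative give (a). At fixed $x$ we have
$\partial_\alpha=-\partial_\psi$, so differentiating \eqref{eq:S} gives
$S_\alpha=S\cot\psi+\sin\psi/|\sin\psi|$, which is (b).

The rays from the origin in $H_j$ are parametrized by $\cot\psi\in\rr$. Along
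each ray, \eqref{eq:S} shows that $S$ decreases from $+\infty$ to $-\infty$
with nonzero derivative. So $x\mapsto(S,\cot\psi)$ is a diffeomorphism from
$H_j$ onto $\rr^2$, and (c) follows from (b). Finally, on the axis the
numerator $4-|x-\theta|^2$ vanishes only at the tips, which gives (d).
\end{proof}

Define
\begin{equation}\label{eq:C}
\tCc_j=\big\{\big(s,\alpha,\ \tau\,(\dd s-S_\alpha\,\dd\alpha);\
x,\ \tau\,\dd_xS\big):(s,\alpha)\in Y,\ x\in C_j,\ \tau\ne0\big\}.
\end{equation}
Let $\Cc_j$ be the part of $\tCc_j$ with $x\in B$, and put
$\Cc=\Cc_1\cup\Cc_2$ and $\tCc=\tCc_1\cup\tCc_2$. Let $\Omega\subset T^*Y$ be
the set of covectors whose $\dd s$ component is nonzero. We can now state the
theorem of Webber and Quinto.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] On $B$, the transform $\Tc_j$ is an FIO of order $-1/2$ with
canonical relation $\Cc_j$. The projection $\pi_L$ maps each $\tCc_j$
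diffeomorphically onto $\Omega$. Thus each $\Tc_j$ satisfies the Bolker
condition, and $\pi_L:\tCc\to\Omega$ is exactly two-to-one. If one preimage
of a covector has base point $w\in C_j$, then the other has base point
\begin{equation}\label{eq:partner}
w^*=\nu v\in C_{3-j},\qquad v=-w-\frac2s\,|w\cdot\ta|\,\theta,
\end{equation}
where $\nu$ is the positive root of $\nu^2|v|^2-2\nu\,v\cdot c_{3-j}=3$.

\item[(ii)] The operator $\Tc^*\Tc:\mathcal E'(B)\to\mathcal D'(X)$ is an FIO
of order $-1$. Its canonical relation is the part over $X\times B$ of
\[
\Delta\cup\Lambda_1\cup\Lambda_2,\qquad
\Lambda_1=\tCc_1^t\circ\Cc_2,\quad \Lambda_2=\tCc_2^t\circ\Cc_1,
\]
where $\Delta$ is the diagonal of $V=\{(w,\xi):w\in B,\ w\cdot\xi\neq0\}$.

\item[(iii)] Let $(w,\xi)\in V$, and let $\xi'=\pm\xi/|\xi|$ with the sign
chosen so that $w\cdot\xi'>0$. Put
\begin{equation}\label{eq:r}
r=\frac{|w|^2+3}{2\,w\cdot\xi'},\qquad
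\alpha_j=\arg(w-r\xi')+(-1)^j\gamma\quad(j=1,2).
\end{equation}
Then $\Lambda_{3-j}$ relates $(w,\xi)$ to exactly one covector, whose base
point is given by \eqref{eq:partner} at $(r,\alpha_j)$. These are the two
artefacts that $(w,\xi)$ can generate. If $\WF(f)$ is the ray through
$(w,\xi)$ and $\varphi(s)\neq0$, then each of them that lies over $X$ belongs
to $\WF(\Tc^*\Tc f)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The substitution $\tau=2\sigma|x\cdot\ta|$ turns \eqref{eq:C} into the
parametrization used in \cite{WQ}. The arcs there contain the tips, but the
covectors over the tips have no $\dd s$ component and so do not contribute to
$\Lambda_1$ or $\Lambda_2$. The two matrix formulas for the artefacts in
\cite{WQ} are the cases $j=1,2$ of \eqref{eq:partner}. In matrix form, the
angles in \eqref{eq:r} are the solutions of
\[
\begin{pmatrix}1&-s\\ s&1\end{pmatrix}\theta(\alpha_1)=w-r\xi'
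=\begin{pmatrix}1&s\\ -s&1\end{pmatrix}\theta(\alpha_2).
\]
These two matrices are interchanged in the arXiv text of \cite{WQ}. With
$\ta$ counterclockwise from $\theta$, as it is there and here,
\eqref{eq:arcs} forces the order above.
\end{remark}

\begin{remark}\label{rem:tips}
The analysis in \cite{WQ} sets the tips aside, and we do so by working on
$X$. Alternatively, one can multiply the integrand of the backprojection
\eqref{eq:adj} by a smooth function of $(x,\alpha)$ which vanishes near
$x=-\theta$. The proof below then applies unchanged with $B_3$ in place of
$X$, the last assertion of (iii) holding wherever this factor is nonzero.
Some such convention is necessary. Without one, $\Tc^*\Tc f$ can jump across
the unit circle even for smooth $f$ (appendix \ref{app:jump}).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $\kappa\in C_c^\infty(\rr)$ with $\kappa(0)=1$. By Lemma
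\ref{lem:S}(a), $|\dd_xS|=r/|x\cdot\ta|$ on $C_j$. So the kernel of $\Tc_j$
is
\begin{equation}\label{eq:kernel}
\frac{r}{|x\cdot\ta|}\,\delta(s-S)
=\frac1{2\pi}\int_\rr e^{i\tau(s-S)}\,
\frac{r\,\kappa(s-S)}{|x\cdot\ta|}\,\dd\tau
\end{equation}
for $x\in H_j$, and zero elsewhere. For $x\in X$ the amplitude vanishes near
the axis by Lemma \ref{lem:S}(d), so it is smooth. The phase is nondegenerate
since $\partial_s(s-S)=1$ and $\dd_xS\ne0$, and it parametrizes \eqref{eq:C}.
The order is $-1/2$, as $m=0$ and $N=1$.

By Lemma \ref{lem:S}(c), the functions $s$, $\alpha$, $\tau\neq0$ and
$p=S_\alpha\in\rr$ are global coordinates on $\tCc_j$. In these coordinates
\[
\pi_L(s,\alpha,\tau,p)=(s,\alpha,\ \tau\,\dd s-\tau p\,\dd\alpha),
\]
which is a diffeomorphism onto $\Omega$. The two preimages of a covector have
the same $p$. By Lemma \ref{lem:S}(b), the angles of $w\in C_j$ and
$w^*\in C_{3-j}$ therefore satisfy
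\[
\cot\psi^*=\cot\psi+\frac{2(-1)^j}{s}.
\]
The vector $v$ in \eqref{eq:partner} lies in $H_{3-j}$, and
$(v\cdot\theta)/(v\cdot\ta)$ equals the right-hand side. So $w^*$ is a
positive multiple of $v$, and \eqref{eq:power} gives the equation for $\nu$.

\smallskip
(ii) Since $r\,\dd r=s\,\dd s$, transposing \eqref{eq:kernel} gives
\begin{equation}\label{eq:adj}
\Tc^*g(x)=\int_{S^1}\frac{s\,\varphi(s)\,g(s,\alpha)}{|x\cdot\ta|}
\bigg|_{s=S(x,\alpha)}\dd\alpha .
\end{equation}
Take $g=\Tc f$ with $f\in C_c^\infty(B)$, and insert \eqref{eq:kernel}. We
find that $\Tc^*\Tc$ has the kernel
\begin{equation}\label{eq:normal}
\frac1{2\pi}\int_{S^1}\!\int_\rr e^{i\tau(S(x,\alpha)-S(w,\alpha))}\,
\frac{rs\,\varphi(s)\,\kappa(s-S(w,\alpha))}{|x\cdot\ta|\,|w\cdot\ta|}
\bigg|_{s=S(x,\alpha)}\dd\tau\,\dd\alpha .
\end{equation}
By Lemma \ref{lem:S}(d), the amplitude vanishes when $x$ or $w$ is near the
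axis, so it is smooth on $X\times B\times S^1$. Its part with $x\in H_k$ and
$w\in H_j$ gives $\Tc_k^*\Tc_j$. The phase is critical in $(\tau,\alpha)$
exactly when
\begin{equation}\label{eq:crit}
S(x,\alpha)=S(w,\alpha),\qquad S_\alpha(x,\alpha)=S_\alpha(w,\alpha).
\end{equation}
It is nondegenerate, because $\dd_xS$ and $\dd_xS_\alpha$ are independent by
Lemma \ref{lem:S}(c). By Remark \ref{rem:polar}, $\Tc_k^*\Tc_j$ is an FIO of
order $-1$. Its canonical relation consists of the points
\[
\big(x,\ \tau\,\dd_xS(x,\alpha);\ w,\ \tau\,\dd_wS(w,\alpha)\big)
\]
satisfying \eqref{eq:crit}, and by \eqref{eq:C} this is
$\tCc_k^t\circ\Cc_j$. For $k\ne j$ we obtain $\Lambda_k$. For $k=j$,
\eqref{eq:crit} and Lemma \ref{lem:S}(c) force $x=w$. We then obtain the
diagonal of the set of covectors over $B$ which are conormal to some arc
$C_j$. We show next that this set is $V$.

\smallskip
(iii) Consider the circles of radius $r$ whose centre satisfies
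$|c|^2=r^2-3$. Such a circle is conormal to a covector $(w,\xi)$, with any
base point $w$, exactly when $c=w-rn$ with $n=\pm\xi/|\xi|$. The condition on
$|c|$ then reads
\[
2r\,w\cdot n=|w|^2+3 .
\]
So there is no such circle if $w\cdot\xi=0$. Otherwise there is exactly one,
with $n=\xi'$ and $r$ as in \eqref{eq:r}. For $w\in B$ we have
$r\ge(|w|^2+3)/(2|w|)>2$. By \eqref{eq:arcs}, $c_j=c$ holds exactly for
$\alpha=\alpha_j$, and then $w\in C_j$ by the observation after
\eqref{eq:side}. Hence each $(w,\xi)\in V$ is the right component of exactly
one point of $\Cc_j$, which depends smoothly on $(w,\xi)$. This completes
(ii). Together with (i), it shows that $\Lambda_{3-j}$ is the graph of a
smooth map on $V$, with the stated base point.

For the last assertion, note that $(w,\xi)$ and its two artefacts are
conormal to the circles centred at $c$ and at the rotations of $c$ through
$\mp2\gamma$. These centres are distinct, because $0<2\gamma<\pi$. By the
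uniqueness just proved, the three covectors lie on distinct rays. So, by
Proposition \ref{prop:WF}, only $\Tc_{3-j}^*\Tc_jf$ among the four terms of
$\Tc^*\Tc f$ can be singular at the artefact given by $\Lambda_{3-j}$. Its
phase has a single critical point there, and the amplitude in
\eqref{eq:normal} is nonzero at that point if $\varphi(s)\ne0$. The principal
symbol is then nonzero, and the second part of Proposition \ref{prop:WF}
applies.
\end{proof}

\subsection{Injectivity}\label{sec:inj}
The second theorem of \cite{WQ} is that $\Tc$ is injective on bounded
functions with compact support in $B$. It is proved there with Abel integral
equations. It also follows from two known ideas. Circles with respect to
which the origin has a fixed power can be mapped to lines \cite{Truong}. The
toric sections then become V-lines, which Moon and Haltmeier
\cite[proof of Lemma 2.2]{MH} handle by Fourier series.

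\begin{theorem}
The transform $\Tc$ is injective on $L^1(B)$.
\end{theorem}

\begin{proof}
The map $z=2x/(3-|x|^2)$ is a diffeomorphism of $\overline B$ onto itself.
Define $h\in L^1(B)$ by $h(z)\,\dd z=f(x)\,\dd x/(3-|x|^2)$. Let
$Rh(\beta,t)$ be the integral of $h$ over the line $z\cdot\theta(\beta)=t$.
By \eqref{eq:power}, $|x-c_j|^2-r^2=-(3-|x|^2)(1+z\cdot c_j)$. So, for almost
every $(s,\alpha)$, a change of variable along the curve gives
\[
\Tc_jf=2r\int h(z)\,\delta(1+z\cdot c_j)\,\dd z
=2r\cos\gamma\;Rh\big(\alpha-(-1)^j\gamma,\,-\cos\gamma\big).
\]
Summing over $j$ and taking the $l$th Fourier coefficient in $\alpha$, we get
\[
(\Tc f)_l=4r\cos\gamma\,\cos(l\gamma)\,(Rh)_l(-\cos\gamma).
\]
The factor $\cos(l\gamma)$ has finitely many zeros in $(0,\pi/2)$. So if
$\Tc f=0$, then $Rh(\beta,t)=0$ almost everywhere on $-1<t<0$. Since
$Rh(\beta+\pi,-t)=Rh(\beta,t)$ and $h$ vanishes outside $B$, we have $Rh=0$.
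The Fourier slice theorem gives $h=0$, and hence $f=0$.
\end{proof}

\section{Conclusion}
The main theorem of \cite{WQ} reduces to the fact that $(S,S_\alpha)$ are
coordinates on each side of the axis. Their injectivity is the Bolker
condition for each arc. Their having the same range on both sides is the
two-to-one property. The independence of their differentials is the
nondegeneracy of the phase of $\Tc^*\Tc$. An artefact is found by crossing
the axis and shifting $\cot\psi$ by $\pm2/s$.

\appendix
\section{The jump on the detector ring}\label{app:jump}
This appendix justifies the last sentence of Remark \ref{rem:tips}. It is not
used in the proofs above.

Let $g$ be smooth, and let $G=\varphi g$ be supported in $s_0\le s\le s_1$,
where $s_0>0$. Put $x=-\rho\,\theta(\alpha_0)$ and $\alpha=\alpha_0+u$. For
$0<|u|<\pi$,
\[
|x\cdot\ta|=\rho|\sin u|,\qquad
S=\frac{(1-\rho)(3+\rho)}{2\rho|\sin u|}+\tan\frac{|u|}2 .
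\]
Choose $u_0\in(0,\pi/2)$ with $\tan(u_0/2)<s_0/2$. The part of
\eqref{eq:adj} with $|u|\ge u_0$ avoids the tips, so it is continuous at
$\rho=1$. The part with $|u|<u_0$ vanishes for $\rho\ge1$. For $\rho<1$,
substitute $u=(1-\rho)t$. The integrand vanishes unless the first term of $S$
lies in $[s_0/2,s_1]$, which confines $|t|$ to a fixed compact subset of
$(0,\infty)$. As $\rho\uparrow1$ we have $S\to2/|t|$, so this part tends to
\[
\int_\rr\frac{2}{t^2}\,G\Big(\frac2{|t|},\alpha_0\Big)\dd t
=2\int_0^\infty G(s,\alpha_0)\,\dd s .
\]
This is the jump of $\Tc^*g$ across the unit circle at $-\theta(\alpha_0)$.

Now take $\varphi\ge0$ and $g=\Tc f$, where $0\le f\in C_c^\infty(B)$ and
$\varphi\Tc f\not\equiv0$. The jump is positive for some $\alpha_0$, although
$\WF(f)$ is empty. By Proposition \ref{prop:WF}, $\Tc^*\Tc$ is therefore not
an FIO on all of $B_3$.

\begin{thebibliography}{10}
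\bibitem{Beylkin} G. Beylkin, \emph{The inversion problem and applications of
the generalized Radon transform}, Comm. Pure Appl. Math. 37 (1984), 579--599.

\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{H4} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators IV}, Springer, 1985.

\bibitem{MH} S. Moon and M. Haltmeier, \emph{Analytic inversion of a conical
Radon transform arising in application of Compton cameras on the cylinder},
SIAM J. Imaging Sci. 10 (2017); arXiv:1607.00867.

\bibitem{RH} G. Rigaud and B. N. Hahn, \emph{3D Compton scattering imaging
and contour reconstruction for a class of Radon transforms}, Inverse Problems
34 (2018), 075004.

\bibitem{Truong} T. T. Truong, \emph{On geometric aspects of circular arcs
Radon transforms for Compton scatter tomography}, Eurasian J. Math. Comput.
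Appl. 2 (2014), no.~1, 40--69.

\bibitem{WQ} J. Webber and E. T. Quinto, \emph{Microlocal analysis of a
Compton tomography problem}, SIAM J. Imaging Sci. 13 (2020);
arXiv:1902.09623.

\bibitem{WQ26} J. W. Webber and E. T. Quinto, \emph{Spherical Radon
transforms with smoothly varying radii}, arXiv:2602.23512 (2026).

\bibitem{WQM} J. Webber, E. T. Quinto and E. L. Miller, \emph{A joint
reconstruction and lambda tomography regularization technique for
energy-resolved X-ray imaging}, Inverse Problems 36 (2020); arXiv:2002.05356.

\bibitem{Zhang} Y. Zhang, \emph{Artifacts in the inversion of the broken ray
transform in the plane}, arXiv:1711.08575 (2017).
\end{thebibliography}

\end{document}
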